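\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ort}{O}

\begin{document}

\title{Moments of Siegel masses in every rank and at every prime}
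\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic formulas for the joint archimedean and $\ell$-adic moments of the normalized Siegel mass of genera and spinor genera of primitive integral quadratic forms in $n\ge3$ variables. Any finite set of primes $\ell$ is allowed, and the exponents may be any real numbers greater than $-2/(n-1)$. We show that this range is exact by finding the rate of growth outside it. Gamburd, Ghosh, Sarnak and Whang had treated $n=3$, one prime $\ell\ge5$, and a smaller range. For odd $n$, the prime-to-$\ell$ part of the mass is equidistributed in $\Z_\ell^*$. We also prove that every fixed integer divides the orbifold class number of almost all definite genera of rank $n$ if and only if $n$ is odd.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Main results}

Fix an integer $n\ge3$ and a signature, and put
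\[r=\frac{n-1}{2}.\]
By a form we mean a nonsingular primitive classically integral quadratic form in $n$ variables with this signature, and $D$ is the absolute value of its determinant. The letters $G$ and $S$ denote a genus and a proper spinor genus, and $\sg(G)$ is the number of $S$ in $G$. A definite genus with class representatives $F_1,\dots,F_h$ has \emph{orbifold class number} $h_\orb(G)=\sum_i2/|\Ort_{F_i}(\Z)|$.

Following Gamburd, Ghosh, Sarnak and Whang \cite{GGSW2}, we study the \emph{measure} $\mu^*(G)$, a normalization of Siegel's mass recalled in Section \ref{measure}, together with $\mu^*(S)=\mu^*(G)/\sg(G)$. For odd $n$ the measure is rational. Up to a constant factor it is then $h_\orb$ for definite forms. For an indefinite $S$, which is a single class by Eichler's theorem, it is a constant times the volume of the associated arithmetic orbifold. For even $n$ the square of the measure is rational. Thus $|\mu^*|_\ell$ is always defined. For $a\in\Q_\ell^*$ we write $a_{\ell'}=a|a|_\ell$.

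The main theorem of \cite{GGSW2} evaluates $\sum_{D(G)\le X}|\mu^*(G)|_\ell^\beta\,\mu^*(G)^\gamma$ when
\begin{equation}\label{old}
n=3,\qquad \ell\ge5,\qquad \beta,\gamma>-1,\qquad \min(\beta,0)+\min(\gamma,0)>-1,
\end{equation}
and shows that $\mu^*(G)_{\ell'}$ is equidistributed modulo $\ell$. We remove the first, second and fourth conditions, and show that the third (which becomes $\beta,\gamma>-1/r$) is necessary. Here are three special cases, in which $c>0$ depends on the parameters.
\begin{enumerate}[label=\upshape\roman*.,itemsep=4pt]
\item For definite ternary forms, every prime $\ell$ and all real $\beta,\gamma>-1$,
\[\sum_{D(G)\le X}|h_\orb(G)|_\ell^\beta\,h_\orb(G)^\gamma\sim cX^{1+\gamma}(\log X)^{2^{1-\gamma}\alpha-1},\]
where $\alpha=1-\frac1{\ell-1}+\frac1{\ell^{1+\beta}-1}$ for odd $\ell$, and $\alpha=(2-2^{-\beta})^{-1}$ for $\ell=2$.
\item For definite forms of any rank $n\ge3$ and all $\gamma>-1/r$,
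\[\sum_{D(G)\le X}h_\orb(G)^\gamma\sim cX^{1+r\gamma}(\log X)^{2^{1-\gamma}-1}.\]
\item In any indefinite signature, the number of classes with $D\le X$ is asymptotic to $cX\log X$.
\end{enumerate}

For the general statement, let $\cL$ be a finite set of primes, let $\beta=(\beta_\ell)_{\ell\in\cL}$, and put $|a|_\cL^\beta=\prod_{\ell\in\cL}|a|_\ell^{\beta_\ell}$. With $dx$ the Haar probability measure, define
\begin{equation}\label{alpha}
\alpha=\frac12\sum_{\ve=\pm1}\prod_{\ell\in\cL}\int_{\Z_\ell^*}\Bigl|\frac{x^r+\ve}2\Bigr|_\ell^{\beta_\ell}dx\quad(n\text{ odd}),\qquad
\alpha=\Bigl|\frac12\Bigr|_\cL^\beta\quad(n\text{ even}).
\end{equation}
Call $\beta$ \emph{admissible} if every $\beta_\ell$ is a real number greater than $-1/r$. When $n=3$ and $\ell\ge5$ we also admit $\beta_\ell=\infty$, as in \cite{GGSW2}. All local and global measures are then $\ell$-integral \cite[\S2.3]{GGSW2}, and $|\cdot|_\ell^\infty$ is the indicator function of the $\ell$-adic units.

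\begin{maintheorem}\label{thmA}
Let $n\ge3$, let $\cL$ be any finite set of primes, let $\beta$ be admissible, and let $\gamma>-1/r$. There is a constant $C>0$, given by an Euler product in Section \ref{conclusion}, such that
\[\sum_{D(G)\le X}|\mu^*(G)|_\cL^\beta\,\mu^*(G)^\gamma\sim\sum_{D(S)\le X}|\mu^*(S)|_\cL^\beta\,\mu^*(S)^\gamma\sim CX^{1+r\gamma}(\log X)^{2^{1-\gamma}\alpha-1}.\]
Suppose that $n$ is odd, that $N\ge1$, and that $a_\ell$ is prime to $\ell$ for each $\ell\in\cL$. Restricting either sum by the congruences $\mu^*_{\ell'}\equiv a_\ell\pmod{\ell^N}$, $\ell\in\cL$, divides the main term by $\prod_{\ell\in\cL}\varphi(\ell^N)$.
\end{maintheorem}

The same proof applies to the ordering by measure, and extends \cite[Theorem B]{GGSW2}.

\begin{maintheorem}\label{thmB}
For $n$, $\cL$ and $\beta$ as in Theorem \ref{thmA}, there is $C'>0$ such that
\[\sum_{\mu^*(G)\le X}|\mu^*(G)|_\cL^\beta\sim\sum_{\mu^*(S)\le X}|\mu^*(S)|_\cL^\beta\sim C'X^{1/r}(\log X)^{2^{2+1/r}\alpha-1}.\]
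For odd $n$, the assertion about congruences holds for these sums too.
\end{maintheorem}

Next we describe all the remaining real exponents.

\begin{maintheorem}\label{thmC}
Let $\cL=\{\ell\}$, and let $\beta,\gamma$ be real with $\min(\beta,\gamma)\le-1/r$. Put
\[M(X)=\sum_{D(G)\le X}|\mu^*(G)|_\ell^\beta\,\mu^*(G)^\gamma,\]
and put $\kappa=2^{1-\gamma}\alpha$ when $\beta>-1$.
\begin{enumerate}[label=\upshape\arabic*.]
\item If $\gamma<\min(\beta,-1/r)$, then $M(X)$ tends to a finite positive limit.
\item If $\gamma=-1/r<\beta$, then $M(X)\asymp(\log X)^{2\kappa}$.
\item Otherwise $\beta\le-1/r$ and $\gamma\ge\beta$, and $M(X)=X^{\theta+o(1)}$ with $\theta=r(\gamma-\beta)$. Moreover:
\begin{enumerate}[label=\upshape\alph*.]
\item If $n\ge4$ and $\gamma>\beta$, then $M(X)\asymp X^\theta(\log X)^\kappa$ for $\beta=-1/r$, and $M(X)\asymp X^\theta$ for $\beta<-1/r$.
\item If $n\ge5$ and $\gamma=\beta$, then $M(X)\asymp(\log X)^{n-1+2\kappa}$ for $\beta=-1/r$, and $M(X)\asymp(\log X)^{n-1}$ for $\beta<-1/r$.
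\item If $n=3$ and $\beta=-1$, then $M(X)=X^\theta\exp\bigl((\log X)^{1/2+o(1)}\bigr)$.
\item If $n=3$, $\beta<-1$ and $\gamma>\beta$, then $M(X)\ll X^\theta$ if and only if $\sum_p\bigl((p-1)_{\ell'}^\beta+(p+1)_{\ell'}^\beta\bigr)$ converges.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

In particular, the formula of Theorem \ref{thmA} fails at every real pair $(\beta,\gamma)$ outside its range.

One conclusion of \cite{GGSW2} is that the orbifold class number of a ternary genus is usually divisible by a high power of $\ell$. Whether this holds at all primes in rank $n$ is decided by the parity of $n$.

\begin{maintheorem}\label{thmD}
Order the definite genera of rank $n\ge3$ by determinant.
\begin{enumerate}[label=\upshape\arabic*.]
\item Let $n$ be odd, let $\ell$ be any prime, and put $\lambda_\ell=\sum_{\ve=\pm1}\int_{\Z_\ell^*}v_\ell\bigl(\frac{x^r+\ve}2\bigr)dx>0$. For each $\eta>0$ there is $\delta>0$ such that
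\[|v_\ell(h_\orb(G))-\lambda_\ell\log\log X|\le\eta\log\log X\]
for all but a proportion $O((\log X)^{-\delta})$ of the genera with $D(G)\le X$.
\item If $n$ is even, then $v_3(h_\orb(G))$ is bounded on a set of genera of positive lower density.
\end{enumerate}
\end{maintheorem}

\begin{remark}\
\begin{enumerate}[label=\upshape\arabic*.]
\item At the endpoint $\beta=\infty$, the prime $3$ really is exceptional. Among definite ternary genera with $3\nmid\mu^*(G)$, those with $\mu^*(G)\equiv1\pmod3$ have density $29/55$ (Proposition \ref{endpoint}).
\item In part 3 of Theorem \ref{thmC} we determine only the exponent of $X$ when $n=3$ and $\beta<-1$, or when $n=4$ and $\gamma=\beta$. Part 3d shows the obstacle in the first case: for $\ell=2$, every Mersenne prime contributes at least $1$ to the series.
\item For even $n$, $h_\orb$ differs from $\mu^*$ by a quadratic $L$-value. We do not obtain the $\ell$-adic moments of $h_\orb$ in this case. That is a problem of Cohen--Lenstra type.
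\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}

We use the method of packets of \cite{GGSW1,GGSW2}. One fixes the local classes at the highly ramified primes, sums over the others, and concludes by dominated convergence. Two ingredients allow it to be carried out in our generality.

The first concerns domination. In Section \ref{sec2} we show that the local measure at $p$ is essentially a power of $p$ times a product of cyclotomic polynomials evaluated at $p$, and we bound the multiplicities of the factors. In Section \ref{sec3} we estimate the $\ell$-parts of these values on average over $p$, using the $p$-adic Roth theorem. The last condition in \eqref{old} arises from the use of pointwise bounds at this step.

The second is a mean value theorem, Proposition \ref{mean}, proved by Wirsing's argument \cite{Wir}. In it each prime carries a label in a finite abelian group. The label records the determinant, the Hasse invariant and the residue of the measure together, and equidistribution follows once the labels are shown to generate the group. Criteria of this kind go back to Narkiewicz \cite{Nar}. The sizes need not be integers, so both orderings are covered.

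Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec4}, Theorem \ref{thmC} in Section \ref{sec5}, and Theorem \ref{thmD} in Section \ref{sec6}. The analytic and Diophantine results that we quote are stated in the appendix.

\subsection{Motivation and history}

The first moment, $\gamma=1$ with $\cL$ empty, goes back in every rank to Minkowski \cite{Min} and Siegel \cite{Sie}. Its Dirichlet series has been studied by Ibukiyama and Saito \cite{IS} and by Hanke \cite{Han}. Ternary genera and indefinite ternary classes were counted in \cite{GGSW1}, and the general ternary moments were introduced in \cite{GGSW2}, which is the closest earlier work.

The role of parity can be seen at a prime dividing the determinant exactly once. For odd $n$ it contributes $(p^r\pm1)/2$ to the mass, which therefore accumulates factors of $\ell$ as Euler's function does. For even $n$ it contributes $p^r/2$, and divisibility by an odd prime $\ell$ is governed by $L(1-n/2,\chi)$. At $\ell=3$ we control this value through class numbers of imaginary quadratic fields. The Davenport--Heilbronn theorem has been applied to such $L$-values before, for instance by Byeon \cite{Bye}. Counting genera weights each field by its number of genera, and so we need the $6$-torsion asymptotic of Koymans, Lemke Oliver, Sofos and Thorne \cite{KLST}.

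\section{Quadratic forms and Siegel mass}\label{sec2}

\subsection{The measure and its local factors}\label{measure}

Let $\Gen_p$ be the set of $\GL_n(\Z_p)$-classes of nonsingular primitive symmetric $n\times n$ matrices over $\Z_p$. Suppose that $G_p\in\Gen_p$ has elementary divisors $p^{a_i}$, with $0=a_1\le\dots\le a_n$. Its \emph{type} is $u=(u_1,\dots,u_{n-1})$, where $u_j=a_{n-j+1}-a_{n-j}$. Let $e_j$ be the $j$th unit vector, and put
\[|u|=\sum_ju_j,\qquad d(u)=\sum_jju_j,\qquad c(u)=\sum_j\frac{j(n-j)}2u_j,\qquad D(G_p)=p^{d(u)}.\]
Then $D(G)=\prod_pD(G_p)$, and
\begin{equation}\label{cd}
r|u|\le c(u)\le r\,d(u),\qquad c(u)>r\ \text{ for }u\notin\{0,e_1,e_{n-1}\}.
\end{equation}

We recall the mass formula as given by Conway and Sloane \cite{CS}. For $m\ge1$ and $\ve\in\{0,\pm1\}$, let
\[P_m^\ve(x)=\prod_{1\le i<m/2}(1-x^{2i})\times\begin{cases}1&m\text{ odd},\\1-\ve x^{m/2}&m\text{ even}.\end{cases}\]
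Let $p$ be odd, and let the nonzero Jordan blocks of $G_p$ be rescalings of unimodular forms $U_0,\dots,U_t$ of ranks $n_0,\dots,n_t$. Note that $t\le|u|$. For even $n_i$, let $\ve_i$ be the Legendre symbol of $(-1)^{n_i/2}\det U_i$. The $p$-mass is
\[m_p=p^{c(u)}\prod_{i=0}^t\bigl(2P_{n_i}^{\ve_i}(1/p)\bigr)^{-1}.\]
The $2$-mass $m_2$ is the product of $2^{c(u)}$, a power of $2$ with exponent in $[-n,n]$, and at most $3n$ diagonal factors. The diagonal factors are positive rationals from a finite list depending only on $n$.

For even $n$, let $\chi$ be the primitive character attached to $\Q\bigl(\sqrt{(-1)^{n/2}\det G}\bigr)$. The value $\chi(p)$ depends only on $G_p$. For odd $n$ it plays no role. Define
\[\mu^*(G_p)=2m_pP_n^{\chi(p)}(1/p)\quad(p\text{ odd}),\qquad \mu^*(G_2)=4m_2P_n^{\chi(2)}(1/2),\]
and $\mu^*(G)=\prod_p\mu^*(G_p)$. The factors with $p\nmid2D(G)$ equal $1$. For definite $G$, the mass formula states that $h_\orb(G)=\std(G)\mu^*(G)$, where
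\begin{equation}\label{std}
\std(G)=2\pi^{-n(n+1)/4}\prod_{j=1}^n\Gamma(j/2)\prod_{1\le i<n/2}\zeta(2i)\times\begin{cases}1&n\text{ odd},\\L(n/2,\chi)&n\text{ even}.\end{cases}
\end{equation}
For indefinite $G$, the sum of the covolumes of the unit groups is a constant times $\std(G)\mu^*(G)$. The spinor genera in $G$ have equal masses. We refer to \cite[\S2.2]{GGSW2} for these facts. For $n=3$ we have $\std(G)=1/6$, and $\mu^*$ is the measure studied there. For even $n$, taking $\chi$ primitive is what makes $R$ a polynomial in the next lemma.

The Hasse invariant of a diagonal form $\langle b_1,\dots,b_n\rangle$ will mean $\prod_{i<j}(b_i,b_j)_p$.

\begin{lemma}\label{local}\
\begin{enumerate}[label=\upshape\arabic*.]
\item There are $O_n(1)$ classes of each type in $\Gen_p$. The ratio $\mu^*(G_p)/p^{c(u)}$ is $\asymp_n1$, and for fixed $p$ it takes finitely many values.
\item For odd $p$ we have $\mu^*(G_p)=2^{-t}p^{c(u)}R(1/p)$, where $R\in\Z[x]$ divides $P_n^{\chi(p)}$. The largest multiplicity $k=k(G_p)$ of a root of $R$ satisfies $k\le c(u)$. The inequality is strict unless $u\in\{0,e_1,e_{n-1}\}$ or $(n,u)=(4,e_2)$.
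\item Let $p$ be odd and $j\in\{1,n-1\}$. For each determinant of valuation $j$ there are exactly two classes of type $e_j$, one for each Hasse invariant $\xi=\pm1$. Their measures are $p^r/2$ for even $n$, and $(p^r+\ve)/2$ for odd $n$. Here $\ve=\xi\bigl(\frac{-1}p\bigr)^r$ if $j=1$, and $\ve=\xi$ if $j=n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the formulas above, since there are boundedly many unimodular classes of each rank.

In part 2 we have $R=P_n^{\chi(p)}/\prod_iP_{n_i}^{\ve_i}$. Let $\zeta$ be a root of unity, and let $q$ be twice the order of $\zeta^2$. The order of vanishing of $P_m^\ve$ at $\zeta$ is
\[\lceil m/q\rceil-1+\delta,\]
where $\delta=1$ if $m$ is even and $\ve\zeta^{m/2}=1$, and $\delta=0$ otherwise. As $\delta=1$ forces $q\mid m$, this order is $\lfloor m/q\rfloor$, except that it is one less when $q\mid m$ and $\delta=0$.

Write $\delta$ and $\delta_i$ for these indicators in the numerator and denominator of $R$. Since $\sum\lfloor n_i/q\rfloor\le\lfloor n/q\rfloor$, a pole at $\zeta$ would require $\delta=0$, and also $q\mid n_i$ and $\delta_i=1$ for all $i$. But then all $n_i$ are even, so $\chi(p)=\prod\ve_i$, which gives $\delta=1$. Hence $R$ is, up to sign, a product of cyclotomic polynomials.

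Since $\lceil n/q\rceil\le\sum\lceil n_i/q\rceil$, the order of $R$ at $\zeta$ is at most $t+\delta$. Let $u\ne0$, so that $t\ge1$. For odd $n\ge5$ we get $k\le t<rt\le c(u)$. For even $n\ge6$ we get $k\le2t<rt\le c(u)$. For $n=3$ we have $k\le1$ and $c(u)=|u|$. For $n=4$ we have $k\le2$, while $R=1$ for $u=e_1,e_3$, $c(e_2)=2$, and $c(u)\ge3$ in all other cases.

In part 3 the classes are $U\perp\langle pa\rangle$ for $j=1$ and $\langle a\rangle\perp pU$ for $j=n-1$, with $U$ unimodular of rank $m=n-1$ and $a$ a unit. They are determined by the square classes of $a$ and $\det U$, whose product is prescribed. The respective Hasse invariants are
\[\Bigl(\frac{\det U}p\Bigr)\qquad\text{and}\qquad\Bigl(\frac ap\Bigr)^m\Bigl(\frac{-1}p\Bigr)^{m(m-1)/2}\Bigl(\frac{\det U}p\Bigr)^{m-1},\]
so they distinguish the two classes. For even $n$ we have $\chi(p)=0$ and $R=1$. For odd $n$ we have $R=1+\ve x^r$, where $\ve$ is the Legendre symbol of $(-1)^r\det U$.
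\end{proof}

\subsection{Packets and spinor genera}\label{packets}

Fix a finite set of primes $A_0\supseteq\cL\cup\{2\}$, and let $J$ be $\{1\}$ or $\{1,n-1\}$. The types $e_j$ with $j\in J$ are called \emph{tame}, and the other nonzero types \emph{deep}. A \emph{packet} $H$ consists of a finite set of primes $A\supseteq A_0$, its support, and classes $H_p\in\Gen_p$ for $p\in A$, with $H_p$ deep when $p\notin A_0$. A genus determines a packet, namely its classes at $A_0$ together with its other deep classes. Let $\Gen_H$ be the set of genera with packet $H$, and put
\[V_A=\prod_{p\in A}\Z_p^*/\Z_p^{*2},\qquad |V_A|=2^{|A|+1}.\]

For $p\notin A$, let $I_p$ be the set of triples $i=(p,j,\xi)$ with $j\in J$ and $\xi=\pm1$. Put $D(i)=p^j$ and $\xi(i)=\xi$, and let $\mu^*(i)$ be the measure in Lemma \ref{local}(3). A \emph{configuration} is a finite subset of $\bigcup I_p$ meeting each $I_p$ at most once. Let $\cA_A$ be the set of configurations. We extend $D$, $\mu^*$ and $\xi$ multiplicatively to configurations, and $D$ and $\mu^*$ to packets.

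\begin{lemma}\label{param}
For each packet $H$ with support $A$ there are $v_H\in V_A$ and $\xi_H=\pm1$ such that $\Gen_H$ is in bijection with
\[\{\fa\in\cA_A:\ D(\fa)\in v_H,\ \xi(\fa)=\xi_H\}.\]
If $G$ corresponds to $\fa$, then $D(G)=D(H)D(\fa)$ and $\mu^*(G)=\mu^*(H)\mu^*(\fa)$. Moreover, $\sg(G)$ divides the index in $V_A$ of the subgroup generated by the primes occurring in $\fa$.
\end{lemma}

\begin{proof}
Attach to $G$ its types and Hasse invariants at the primes $p\notin A$ dividing $D(G)$. A collection of classes at all places, each of the same integer determinant up to squares of local units, comes from an integral form exactly when the product of the Hasse invariants is $1$ \cite[Ch.~9, Thm.~1.2]{Cas}. Given $\fa$, the determinant must be $\pm D(H)D(\fa)$, with sign fixed by the signature. This determines one class at each $p\notin A$, by Lemma \ref{local}(3). Compatibility with the determinants of the $H_p$ prescribes the image of $D(\fa)$ in $V_A$, and the product formula prescribes $\xi(\fa)$.

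Let $\Theta_p\supseteq\Q_p^{*2}$ be the group of spinor norms of the rotations of $G_p$. Then $\sg(G)$ is the index of $\Theta\prod_p\Theta_p$ in the finite ideles, where $\Theta=\Q_{>0}$ for definite forms and $\Theta=\Q^*$ otherwise \cite[\S102]{OM}. The finite ideles are generated by $\Q_{>0}$ and $\prod\Z_p^*$. For $p\notin A$ there is a Jordan block of rank at least $2$, so $\Theta_p\supseteq\Z_p^*$. Hence $V_A$ surjects onto the quotient. If $p$ occurs in $\fa$, a product of reflections from the two blocks has spinor norm of odd valuation, so $\Theta_p=\Q_p^*$. The principal idele $p$ then shows that the image of $p$ in $V_A$ is trivial in the quotient.
\end{proof}

\section{Preliminary asymptotics}\label{sec3}

In this section $\cL$ is fixed, and $\beta$ is any real or admissible tuple. Put
\[b=\max\bigl(0,\max_{\ell\in\cL}(-\beta_\ell)\bigr).\]
An \emph{$\cL$-number} is a positive integer with all its prime factors in $\cL$, and $[a]$ is the largest $\cL$-number dividing a nonzero integer $a$. Thus $|a|_\cL^\beta\le[a]^b$. The letter $\eta$ denotes a small positive number. Implied constants may depend on $\eta$ and on the fixed data.

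The sum of $m^{-\eta}$ over $\cL$-numbers converges. If $Q\in\Z[x]$ is fixed and separable, then by Hensel's lemma it has $O(1)$ roots modulo any $\cL$-number. Also, by Lemma \ref{roth} (or trivially if $Q$ is linear),
\begin{equation}\label{ridout}
[Q(x)]\ll x^{1+\eta}\qquad(x\ge1,\ Q(x)\ne0).
\end{equation}

\subsection{Sums over local classes}

\begin{proposition}\label{conv}
Let $z$ be a linear form on types with positive coefficients. For $G_p$ of type $u$, put $Z(G_p)=|\mu^*(G_p)|_\cL^\beta\,p^{-z(u)}$.
\begin{enumerate}[label=\upshape\arabic*.]
\item The sum of $Z$ over $\Gen_p$ converges for each $p\notin\cL$. It also converges for $p\in\cL$ if $z(u)>b\,c(u)$ for all $u\ne0$.
\item The sum of $Z(G_p)$ over all odd $p\notin\cL$ and all $G_p$ with $z(u)>\max(1,b\,k(G_p))$ converges.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $p$, Lemma \ref{local}(1) shows that $|\mu^*(G_p)|_\cL^\beta$ is $O(1)$ if $p\notin\cL$, and $O(p^{bc(u)})$ if $p\in\cL$. This proves part 1.

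In part 2 we have $R(1/p)=\pm p^{-\deg R}R(p)$, so that
\[|\mu^*(G_p)|_\cL^\beta\ll[R(p)]^b\ll p^{bn^2}.\]
The types with $z(u)>bn^2+2$ therefore contribute $O(p^{-2})$ in total at $p$. Only finitely many pairs $(u,R)$ remain. For such a pair, $R$ divides $Q^k$ for some $Q=x^{m_0}-1$. Sorting $x$ by $m=[Q(x)]$ and using \eqref{ridout},
\begin{equation}\label{avg}
\sum_{2\le x\le y}[R(x)]^b\ll\sum_{\substack{m\ll y^{1+\eta}\\ \cL\text{-number}}}m^{bk}\Bigl(\frac ym+1\Bigr)\ll y^{\max(1,bk)+O(\eta)}.
\end{equation}
Hence $\sum_{x\ge2}[R(x)]^bx^{-z(u)}$ converges when $z(u)>\max(1,bk)$.
\end{proof}

\subsection{Averages over primes}

\begin{lemma}\label{primes}
Let $n$ be odd, $b<1$ and $\ve=\pm1$. Let $A\supseteq\cL\cup\{2\}$ be finite, and give $\Z_A^*=\prod_{q\in A}\Z_q^*$ its Haar probability measure. Suppose that $\phi_0(x)$ depends only on the classes of the $x_q$ modulo fixed powers of $q$, and of the $((x_\ell^r+\ve)/2)_{\ell'}$, $\ell\in\cL$, modulo fixed powers of $\ell$. Put $\phi(x)=\phi_0(x)\prod_{\ell\in\cL}|(x_\ell^r+\ve)/2|_\ell^{\beta_\ell}$. Then
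\[\sum_{p\le y,\ p\notin A}\phi(p)\log p=y\int_{\Z_A^*}\phi(x)\,dx+O\Bigl(\frac y{\log y}\Bigr).\]
\end{lemma}

\begin{proof}
For an $\cL$-number $m$, let $\Omega_m$ be the set of $x$ with $v_\ell(x_\ell^r+\ve)=v_\ell(m)$ for all $\ell\in\cL$. There is a fixed integer $m_1$ such that $\Omega_m$ is a union of classes modulo $m_1m$, on each of which $\phi$ is constant and $O(m^b)$. Let $Y=(\log y)^{4/(1-b)}$. By the Siegel--Walfisz theorem, the sets $\Omega_m$ with $m\le Y$ contribute their share of the main term, with total error $O(y/\log y)$.

The set $\Omega_m$ has measure $O(1/m)$ and contains $O(y/m+1)$ primes up to $y$. By \eqref{ridout}, it contains none unless $m\ll y^{1+\eta}$. So the terms with $m>Y$ contribute to either side at most
\[\ll y\log y\sum_{m>Y}m^{b-1}+y^{b+O(\eta)}\ll yY^{-(1-b)/2}\log y\ll\frac y{\log y}.\qedhere\]
\end{proof}

\subsection{A mean value theorem with labels}

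In the next statement, $I_p$ is any set of at most four elements, possibly empty. Each $i\in I_p$ has a size $\nu(i)\ge1$, a weight $w(i)\ge0$, and a label $g(i)$ in a finite abelian group $B$. Configurations are defined as in Section \ref{packets}, and $\nu,w,g$ are extended multiplicatively.

\begin{proposition}\label{mean}
Suppose that $\nu(i)\asymp p$ and $w(i)\ll p^{1-\delta}$ for $i\in I_p$, where $\delta>0$. Suppose that for each $h\in B$
\begin{equation}\label{hyp}
\sum_{\nu(i)\le y,\ g(i)=h}w(i)\log\nu(i)=\kappa_hy+O\Bigl(\frac y{\log2y}\Bigr)\qquad(y\ge1),
\end{equation}
that $\kappa=\sum_h\kappa_h>0$, and that $\{h:\kappa_h>0\}$ generates $B$. Then
\[E=\prod_p\Bigl(1-\frac1p\Bigr)^\kappa\Bigl(1+\sum_{i\in I_p}\frac{w(i)}{\nu(i)}\Bigr)\]
converges to a positive number, and for every $h\in B$
\[\sum_{\nu(\fa)\le X,\ g(\fa)=h}w(\fa)\sim\frac{E}{|B|\,\Gamma(\kappa)}X(\log X)^{\kappa-1}.\]
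\end{proposition}

\begin{proof}
Partial summation in \eqref{hyp} gives
\begin{equation}\label{mertens}
\sum_{\nu(i)\le y,\ g(i)=h}\frac{w(i)}{\nu(i)}=\kappa_h\log\log y+c_h+O\Bigl(\frac1{\log y}\Bigr).
\end{equation}
Since $\nu(i)\asymp p$, the same holds with the condition $p\le y$ in place of $\nu(i)\le y$. Together with $w(i)\ll p^{1-\delta}$, this gives
\begin{equation}\label{square}
\sum_p\sum_{i,i'\in I_p}\frac{w(i)w(i')}{\nu(i)\nu(i')}\log p<\infty.
\end{equation}
Hence $E$ converges, by Mertens' theorem.

For a character $\psi$ of $B$ and $\sigma>0$, put
\[F_\psi(\sigma)=\sum_\fa\frac{w(\fa)\psi(g(\fa))}{\nu(\fa)^{1+\sigma}}=\prod_p\Bigl(1+\sum_{i\in I_p}\frac{w(i)\psi(g(i))}{\nu(i)^{1+\sigma}}\Bigr).\]
Compare the logarithm of this product with $\log\zeta(1+\sigma)$. By \eqref{mertens}, \eqref{square} and Abel summation, as $\sigma\to0$,
\[F_1(\sigma)\sim E\sigma^{-\kappa},\qquad F_\psi(\sigma)\ll\sigma^{-\sum_h\kappa_h\operatorname{Re}\psi(h)}.\]
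For $\psi\ne1$ the generation hypothesis makes the last bound $o(\sigma^{-\kappa})$. Orthogonality and Lemma \ref{karamata} now give
\begin{equation}\label{logsum}
L_h(X):=\sum_{\nu(\fa)\le X,\ g(\fa)=h}\frac{w(\fa)}{\nu(\fa)}\sim\frac{E(\log X)^\kappa}{|B|\,\Gamma(\kappa+1)}.
\end{equation}

Put $L=\sum_hL_h$ and $T(y)=\sum_{\nu(\fa)\le y}w(\fa)$, so that $T(y)\le yL(y)$. For fixed $K$ we have $L(y/K)\sim L(y)$. Splitting sums at $\nu=y/K$, with $K$ large, therefore shows that
\begin{equation}\label{small}
T(y)=o(yL(y)),\qquad\sum_{\nu(\fb)\le y}\frac{w(\fb)}{\nu(\fb)\log(2y/\nu(\fb))}=o(L(y)).
\end{equation}

Now write $\log\nu(\fa)=\sum_{i\in\fa}\log\nu(i)$ and $\fa=\fb\cup\{i\}$. This gives
\[\sum_{\substack{\nu(\fa)\le X\\g(\fa)=h}}w(\fa)\log\nu(\fa)=\sum_{\nu(\fb)\le X}w(\fb)\sum_{\substack{\nu(i)\le X/\nu(\fb)\\g(i)g(\fb)=h}}w(i)\log\nu(i)-\mathcal E,\]
where $\mathcal E$ collects the terms in which $\fb$ meets the set $I_p$ containing $i$. Thus
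\[0\le\mathcal E\le\sum_p\sum_{i,i'\in I_p}w(i)w(i')\log\nu(i)\,T\Bigl(\frac X{\nu(i)\nu(i')}\Bigr).\]
This is $o(XL(X))$ by \eqref{square}, \eqref{small} and dominated convergence. By \eqref{hyp}, \eqref{logsum} and \eqref{small}, the double sum over $\fb$ and $i$ is
\[X\sum_{h'}\kappa_{h'}L_{h/h'}(X)+o(XL(X))\sim\frac{EX(\log X)^\kappa}{|B|\,\Gamma(\kappa)}.\]
Finally, replacing $\log\nu(\fa)$ by $\log X$ changes the left side by at most $\int_1^XT(y)\,dy/y$, which is $o(XL(X))$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec4}

In this section $\beta$ is admissible, so that $b<1/r\le1$, and $\gamma>-1/r$. We treat two cases together:
\begin{align*}
\text{(A)}\quad&J=\{1\},&\nu&=D,&w&=|\mu^*|_\cL^\beta(\mu^*/D^r)^\gamma,&\kappa&=2^{1-\gamma}\alpha;\\
\text{(B)}\quad&J=\{1,n-1\},&\nu&=(\mu^*)^{1/r},&w&=|\mu^*|_\cL^\beta,&\kappa&=2^{2+1/r}\alpha.
\end{align*}
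These formulas define $\nu$ and $w$ on genera, spinor genera, local classes, packets and configurations. Let $B_0=\prod_{\ell\in\cL}(\Z/\ell^N\Z)^*$ for odd $n$, and let $B_0$ be trivial for even $n$. The \emph{residue} of any of these objects is the image of $(\mu^*_{\ell'})_{\ell\in\cL}$ in $B_0$.

\subsection{A fixed packet}

\begin{lemma}\label{labels}
Let $A\supseteq A_0$ be finite, take $I_p$ as in Section \ref{packets} for $p\notin A$, and take $I_p$ empty for $p\in A$. Label $i$ by
\[g(i)=(D(i),\ \xi(i),\ \text{residue of }i)\in B=V_A\times\{\pm1\}\times B_0.\]
Then the hypotheses of Proposition \ref{mean} hold, with the above value of $\kappa$.
\end{lemma}

\begin{proof}
We have $1\le\nu(i)\asymp p$, and $w(i)\ll p^{b+\eta}$ by \eqref{ridout}. In case (A), $w(i)=2^{-\gamma}|\mu^*(i)|_\cL^\beta(1+O(1/p))$. In case (B), $\nu(i)=2^{-1/r}p+O(1)$. For odd $n$, \eqref{hyp} therefore follows from Lemma \ref{primes}, applied for each $j$ and $\ve$. For even $n$ it follows from the prime number theorem in progressions. The sum of $|\mu^*(i)|_\cL^\beta$ over $I_p$ has mean value $2|J|\alpha$, which gives the stated $\kappa$. So far we have used only $b<1$, and no condition on $\gamma$.

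We show that the labels of positive density with $j=1$ already generate $B$. For even $n$ they exhaust $B$, so let $n$ be odd. The label and the integrand in Lemma \ref{primes} are locally constant at every $x\in\Z_A^*$ such that $x_\ell^r+\ve\ne0$ for all $\ell\in\cL$. So the label of $(x,\ve)$ has positive density, provided also that $x_\ell^r+\ve$ is a unit whenever $\beta_\ell=\infty$.

Let $\psi$ be a character of $B$ that is trivial on all these labels. Since $\xi/\ve$ is a character of $V_A$, we may write this condition as
\[\ve^e\prod_{q\in A}\rho_q(x_q)\prod_{\ell\in\cL}\psi_\ell\Bigl(\Bigl(\frac{x_\ell^r+\ve}2\Bigr)_{\ell'}\Bigr)=1,\]
where $e\in\{0,1\}$, the $\rho_q$ are characters of order at most $2$, and the $\psi_\ell$ are characters modulo $\ell^N$. We must show that $e=0$ and that all these characters are trivial. Take $\ve=-1$. The coordinates $x_q$ vary independently, so the factor depending on each of them is constant. There are three cases.
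\begin{enumerate}[label=\upshape\arabic*.]
\item If $q\notin\cL$, this says that $\rho_q$ is trivial.
\item Let $\beta_\ell<\infty$. As $x_\ell$ runs over a small neighbourhood of $1$, we have $\rho_\ell(x_\ell)=1$, and $(x_\ell^r-1)/2$ covers a neighbourhood of $0$. Its unit part then takes every value in $\Z_\ell^*$. So $\psi_\ell$ is trivial, and hence so is $\rho_\ell$.
\item Let $\beta_\ell=\infty$, so that $r=1$ and $\ell\ge5$. Then $\rho_\ell(x)\psi_\ell(x-1)$ is constant for $x\not\equiv0,1\pmod\ell$. Varying $x$ within a residue class shows that $\psi_\ell$ is a character modulo $\ell$. The Jacobi sum $\sum_{x\ne0,1}\rho_\ell(x)\psi_\ell(x-1)$ over $\mathbb F_\ell$ has absolute value $\ell-2>\sqrt\ell$, so both characters are trivial.
\end{enumerate}
It follows that $(-1)^e=1$ as well.
\end{proof}

\begin{proposition}\label{pointwise}
Fix a packet $H$ with support $A$, and fix $a\in B_0$. Let $E_A$ be the product $E$ attached to Lemma \ref{labels}, and put
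\[C_H=\frac{E_A}{2|V_A|\,\Gamma(\kappa)}\frac{w(H)}{\nu(H)}.\]
The sum of $w(G)$ over the $G\in\Gen_H$ of residue $a$ with $\nu(G)\le X$ is
\[\bigl(C_H/|B_0|+o(1)\bigr)X(\log X)^{\kappa-1}.\]
The same holds for the corresponding sum over the spinor genera in the members of $\Gen_H$.
\end{proposition}

\begin{proof}
By Lemma \ref{param}, the sum over genera is $w(H)$ times the sum of $w(\fa)$ over the configurations with $\nu(\fa)\le X/\nu(H)$ and one prescribed label. Proposition \ref{mean} evaluates it.

If $\sg(G)>1$, then by Lemma \ref{param} all the primes in $\fa$ lie in some subgroup of index $2$ in $V_A$. There are finitely many such subgroups. Fix one, and halve the weights at the primes outside it. This does not change $w(\fa)$. As in Lemma \ref{labels}, the new weights satisfy the hypotheses of Proposition \ref{mean} with trivial labels and some exponent $\kappa'>0$. We have $\kappa'<\kappa$, because the labels with $j=1$ generate $B$. Hence the genera with $\sg(G)>1$ and $\nu(G)\ll X$ have total weight $o(X(\log X)^{\kappa-1})$. Since $\sg(G)$ divides $|V_A|$, every $S\subseteq G$ has $w(S)\ll w(G)$ and $\nu(S)\gg\nu(G)$. So these genera and their spinor genera are negligible, and the other genera contribute equally to the two sums.
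\end{proof}

\subsection{Domination}

\begin{proposition}\label{dominate}
Uniformly in $H$ and $X\ge2$, both sums in Proposition \ref{pointwise} are
\[\ll\frac{w(H)}{\nu(H)}D(H)^\eta\,X(\log X)^{\kappa-1}.\]
For small enough $\eta>0$, we have $\sum_Hw(H)\nu(H)^{-1}D(H)^\eta<\infty$.
\end{proposition}

\begin{proof}
Let $T(y)$ be the sum of $w(\fa)$ over the $\fa\in\cA_{A_0}$ with $\nu(\fa)\le y$. It vanishes for $y<1$, and it is $O(y(\log2y)^{\kappa-1})$ for $y\ge1$ by Proposition \ref{mean}. Since $\sg(G)\le2^{|A|+1}$, there is a constant $K$ such that both sums are at most
\[K^{|A|}w(H)\,T(\lambda X),\qquad\lambda=K^{|A|}/\nu(H).\]
If $\lambda X\ge1$, then $\log(2\lambda X)/\log X$ and its reciprocal are $O(1+|\log\lambda|)$. Every prime in $A\setminus A_0$ divides $D(H)$, so $K^{|A|}\ll D(H)^\eta$. By Lemma \ref{local}(1), $|\log\lambda|\ll\log2D(H)$. This proves the first assertion, after renaming $\eta$.

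Let $\theta=1+r\gamma>0$ in case (A), and $\theta=0$ in case (B). For a local class of type $u$,
\[\frac{w(G_p)}{\nu(G_p)}\asymp|\mu^*(G_p)|_\cL^\beta\,p^{-z(u)},\qquad z(u)=\frac{c(u)}r+\theta\Bigl(d(u)-\frac{c(u)}r\Bigr)\ge\frac{c(u)}r.\]
Thus $z(u)>b\,c(u)$ for $u\ne0$. By \eqref{cd}, $z(u)\ge|u|$, and $z(u)>1$ for every deep $u$. (For $u=e_{n-1}$ in case (A), this uses $\theta>0$.) Both strict inequalities persist for $z-\eta d$ when $\eta$ is small. Since $k\le c(u)$, Proposition \ref{conv} shows that $w\nu^{-1}D^\eta$ is summable over $\Gen_p$ for each $p\in A_0$, and over all deep classes at all other primes. The sum over packets is the resulting convergent product.
\end{proof}

\subsection{Conclusion}\label{conclusion}

We can now prove both theorems with explicit constants.

\begin{theorem}\label{precise}
In case \textup{(A)} or \textup{(B)}, put
\[C_0=\frac1{2\Gamma(\kappa)}\prod_p\biggl(\Bigl(1-\frac1p\Bigr)^\kappa\frac1{[\Z_p^*:\Z_p^{*2}]}\sum_{G_p\in\Gen_p}\frac{w(G_p)}{\nu(G_p)}\biggr).\]
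Then $0<C_0<\infty$. For each $a\in B_0$, the sum of $w$ over the genera, or over the spinor genera, of residue $a$ and with $\nu\le X$ is asymptotic to $C_0|B_0|^{-1}X(\log X)^{\kappa-1}$.
\end{theorem}

\begin{proof}
By Propositions \ref{pointwise} and \ref{dominate} and dominated convergence, the formula holds with the convergent sum $\sum_HC_H$ in place of $C_0$. This sum is positive, since a packet of unimodular classes has $w(H)>0$. (When some $\beta_\ell=\infty$, use that a ternary $2$-adic measure is a product of powers of $2$ and $3$.) For $p\notin A_0$ there are two unimodular classes and four classes of each tame type. After division by $[\Z_p^*:\Z_p^{*2}]=2$, they contribute $1+\sum_{i\in I_p}w(i)/\nu(i)$ to the factor at $p$. Expanding the product in the remaining terms, which are absolutely summable, gives $C_0=\sum_HC_H$.
\end{proof}

In case (A), partial summation against $D^{r\gamma}$ gives Theorem \ref{thmA} with $C=C_0/(1+r\gamma)$. In case (B), replacing $X$ by $X^{1/r}$ gives Theorem \ref{thmB} with $C'=r^{1-\kappa}C_0$.

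We also deduce the special cases in the introduction. Statement (i), and statement (ii) for odd $n$, follow from \eqref{alpha} and \eqref{std}. For (ii) with even $n$ we must insert $L(n/2,\chi)^\gamma$. Let $A_0$ contain the primes up to $P$, and multiply $w$ by $\prod_{p\le P}(1-\chi(p)p^{-n/2})^{-\gamma}$. This factor is bounded, positive and determined by the packet, so we again get an asymptotic formula. The omitted Euler factors are $1+O(1/P)$ uniformly in $G$, and we let $P\to\infty$. For (iii), by Eichler's theorem the number of classes lies between the number of genera and the number of proper spinor genera.

\section{Moments outside the range}\label{sec5}

\subsection{Proof of Theorem \ref{thmC}}

Here $\cL=\{\ell\}$, and $\beta,\gamma$ are real with $\min(\beta,\gamma)\le-1/r$. Put
\[W=|\mu^*|_\ell^\beta(\mu^*)^\gamma,\qquad\tau=\max(1,rb),\qquad\theta=r\gamma+\tau.\]
Then $\theta<0$ in part 1, $\theta=0$ in part 2, and $\theta=r(\gamma-\beta)\ge0$ in part 3.

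\subsubsection*{The exponent}
For a local class of type $u$, we have $WD^{-s}\asymp|\mu^*|_\ell^\beta\,p^{-z_s(u)}$, where
\begin{equation}\label{zs}
z_s(u)=s\,d(u)-\gamma c(u)=(s-\theta+\tau)\frac{c(u)}r+s\Bigl(d(u)-\frac{c(u)}r\Bigr).
\end{equation}
If $s\ge0$ and $s>\theta$, then $z_s(u)>\max(1,b\,c(u))$ for all $u\ne0$. A genus is determined by its classes at the primes dividing $2D$, so Proposition \ref{conv} gives $\sum_GW(G)D(G)^{-s}<\infty$. This proves part 1. From now on $\theta\ge0$, and we have shown that $M(X)\ll X^{\theta+\eta}$.

\subsubsection*{Reduction to tame primes}
Take $J=\{1,n-1\}$ and $A_0=\{2,\ell,p_0\}$, where $p_0\ne\ell$ is an odd prime. With $\fa$ running over $\cA_{A_0}$, put
\begin{gather*}
T_\ell(y)=\sum_{\ell^{d(u)}\le y}\ell^{(\gamma-\beta)c(u)},\qquad M_0(X)=\sum_\fa W(\fa)\,T_\ell\Bigl(\frac X{D(\fa)}\Bigr),\\
\Lambda(X)=\sum_{D(\fa)\le X}\frac{W(\fa)}{D(\fa)^\theta}.
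\end{gather*}
A class of type $u$ at $\ell$ has $W\asymp\ell^{(\gamma-\beta)c(u)}$. We claim that
\begin{equation}\label{sandwich}
M_0(X/p_0)\ll M(X)\ll\sum_{H'}W(H')\,M_0\bigl(X/D(H')\bigr),
\end{equation}
where $H'$ runs over packets with the component at $\ell$ deleted. The upper bound follows from Lemma \ref{param}. For the lower bound, given $u$ and $\fa$, we construct a genus with $D=p_0\ell^{d(u)}D(\fa)$. Choose a diagonal class of type $u$ at $\ell$, and a diagonal unimodular class at $2$ if $\ell\ne2$, both of the required determinant. At $p_0$, choose the class of type $e_1$ for which the product formula holds.

We next show that
\begin{equation}\label{deep}
\sum_{H'}W(H')D(H')^{-\theta}<\infty\qquad\text{unless $n=4$ and $\gamma=\beta$.}
\end{equation}
For deep $u$, \eqref{cd} and \eqref{zs} give $z_\theta(u)>1$ and $z_\theta(u)\ge b\,c(u)\ge bk$. By Lemma \ref{local}(2), the equality $z_\theta(u)=bk$ requires $(n,u)=(4,e_2)$. It then also requires $\tau=rb$ and $\theta=0$, so that $\gamma=\beta$. Thus \eqref{deep} follows from Proposition \ref{conv}.

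We have $c(u)/r=d(u)-\sum_{j\ge2}j(j-1)u_j/(2r)$. Summing over $u_1$ first, we find for $y\ge1$ that $T_\ell(y)\asymp y^\theta$ if $\gamma>\beta$. The same holds if $\gamma<\beta$, since then $\theta=0$. If $\gamma=\beta$, then $\theta=0$ and $T_\ell(y)\asymp(\log2y)^{n-1}$. As $\Lambda$ is nondecreasing, \eqref{sandwich} and \eqref{deep} give, for large $X$,
\begin{equation}\label{ML}
\begin{aligned}
X^\theta\Lambda(X/p_0)&\ll M(X)\ll X^\theta\Lambda(X)&&(\gamma\ne\beta),\\
(\log X)^{n-1}\Lambda(\sqrt X)&\ll M(X)\ll(\log X)^{n-1}\Lambda(X)&&(\gamma=\beta),
\end{aligned}
\end{equation}
where the last upper bound is asserted only for $n\ne4$. In particular $M(X)\gg X^\theta$, and so $M(X)=X^{\theta+o(1)}$.

\subsubsection*{Estimation of $\Lambda$}
Let $f$ be the multiplicative function supported on the squarefree integers prime to $A_0$, with $f(p)=p^{-r\gamma}\sum_{\xi=\pm1}W(p,1,\xi)$. The two tame types have the same measures, so
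\[\Lambda(X)=\sum_{m_1m_2^{n-1}\le X}\frac{f(m_1m_2)}{(m_1m_2)^\tau}\,m_2^{-(n-2)\theta}.\]
By \eqref{avg} with $k\le1$, the series $\sum f(m)m^{-s}$ converges for $s>\max(1,b)$. Note that $\tau\ge\max(1,b)$. Put $\Lambda_j(X)=\sum_{m\le X}j^{\omega(m)}f(m)m^{-\tau}$ for $j=1,2$. Then
\begin{equation}\label{Lam}
\Lambda(X)\asymp\Lambda_1(X)\quad(\theta>0),\qquad\Lambda_2(X^{1/(n-1)})\le\Lambda(X)\le\Lambda_2(X)\quad(\theta=0).
\end{equation}

If $\beta\ge-1/r$ and $\beta>-1$, then $\tau=1$ and $b<1$. The first paragraph of the proof of Lemma \ref{labels} allows us to apply \eqref{logsum} with trivial labels, and we get $\Lambda_j(X)\asymp(\log X)^{j\kappa}$. If $\beta<-1/r$ and $n\ge4$, then $\tau=rb>\max(1,b)$, and so $\Lambda_j(X)\asymp1$. With \eqref{ML} and \eqref{Lam}, this proves parts 2, 3a and 3b.

If $n=3$ and $\beta\le-1$, then $\tau=b$ and
\[f(p)p^{-\tau}\asymp(p-1)_{\ell'}^\beta+(p+1)_{\ell'}^\beta.\]
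Since $\Lambda_1$ is bounded exactly when $\sum_pf(p)p^{-\tau}$ converges, this proves part 3d.

\subsubsection*{The case $n=3$, $\beta=-1$}
Now $\tau=1$ and $f(p)\asymp[p-1]+[p+1]$. Let $q$ run over the powers of $\ell$. By the Brun--Titchmarsh inequality, there are $O(2^i/(i+1))$ primes $p\equiv\pm1\pmod q$ up to $2^iq$. All of them are at least $q/2$. So for $0<\sigma\le1/2$,
\[\sum_p\frac{f(p)}{p^{1+\sigma}}\ll\sum_qq\sum_{p\equiv\pm1\,(q)}\frac1{p^{1+\sigma}}\ll\sum_qq^{-\sigma}\sum_{i\ge0}\frac{2^{-i\sigma}}{i+1}\ll\frac1\sigma\log\frac1\sigma.\]
Rankin's bound $\Lambda_2(X)\le X^\sigma\exp(2\sum_pf(p)p^{-1-\sigma})$, with $\sigma=(\log X)^{-1/2}$, gives
\[\log\Lambda_2(X)\ll\sqrt{\log X}\,\log\log X.\]

For the lower bound, Lemma \ref{ap}(3) shows that for all large $q\le Y^{1/(2L_0)}$,
\[\sum_{p\le Y,\ p\equiv1\,(q)}\frac1p\ge\int_{\sqrt Y}^Y\frac{\pi(y;q,1)}{y^2}\,dy\gg\frac1q.\]
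Summing over $q$ gives $\sum_{p\le Y}f(p)/p\ge c\log Y$ for large $Y$, with $0<c\le1$. Also $f(p)/p\le K$ for some constant $K$. Take $Y=\exp\sqrt{\log X}$ and $v=\lfloor c\log Y/(K+2)\rfloor$, so that $Y^v\le X$. Keeping only the products of $v$ distinct primes up to $Y$, we get
\[\Lambda_1(X)\ge\frac{(c\log Y-Kv)^v}{v!}\ge2^v.\]
Thus $\log\Lambda_1(X)\gg\sqrt{\log X}$. Since $\Lambda_1\le\Lambda\le\Lambda_2$, part 3c follows from \eqref{ML}. \qed

\subsection{The endpoint $\beta=\infty$ at the prime $3$}

\begin{proposition}\label{endpoint}
Among the positive definite ternary genera with $3\nmid\mu^*(G)$, ordered by determinant, those with $\mu^*(G)\equiv1\pmod3$ have density $29/55$.
\end{proposition}

\begin{proof}
Scaling a ternary local class by a unit preserves its measure, and multiplies its determinant by that unit up to squares. In this proof we take local classes up to such scaling. Put $\iota_p=1$ if $G_p$ is isotropic, and $\iota_p=-1$ otherwise. By the existence theorem quoted in Lemma \ref{param}, the definite genera correspond bijectively to the families $(G_p)$, almost all unimodular, with $\prod_p\iota_p=-1$. The local measures are $3$-integral. We list the classes with $3\nmid\mu^*(G_p)$, and compute $s_p=\iota_p\bigl(\frac{\mu^*(G_p)}3\bigr)$ for each. At odd $p$, the unimodular class has $s_p=1$.

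Let $p\ge5$. Three Jordan blocks give a factor $p^2-1$, and are excluded. Each of the types $me_1$ and $me_2$, $m\ge1$, has one class for each $\ve=\pm1$, with $\mu^*=p^{m-1}(p+\ve)/2$ and $\iota_p=\ve^m$. This measure is prime to $3$ only for $\ve=(\frac p3)$, and then $s_p=1$.

Let $p=2$, so that $\mu^*=3m_2$. By the rules of \cite{CS}, this is prime to $3$ only if some Jordan constituent has species $2-$ or $3$. Duality preserves $\mu^*$ and $\iota_2$, and up to duality the classes in question are the following:
\begin{itemize}
\item $\langle1,1,1\rangle$, with $\mu^*=1/4$ and $\iota_2=-1$;
\item $U\perp\langle2\rangle$ with $U$ even unimodular, with $\mu^*=1/2$ and $\iota_2=1$;
\item $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\perp\langle2^m\rangle$ for $m\ge2$, with $\mu^*=2^{m-4}$ and $\iota_2=(-1)^{m-1}$.
\end{itemize}
In every case $s_2=-1$. Consequently $\bigl(\frac{\mu^*(G)}3\bigr)=s_3$ for definite $G$.

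Let $p=3$. Besides the unimodular class, the types $e_1$ and $e_2$ each have two classes, with $\mu^*=(3+\iota_3)/2$ and hence $s_3=-1$. The type $e_1+e_2$ has four classes, all with $\mu^*=2$, and two of them are isotropic. Every other type has measure divisible by $3$.

Fix $G_3$. The Dirichlet series that counts the permitted components at $p\ne3$ by determinant is $\zeta(s)$ times a series converging absolutely for $\operatorname{Re}s>1/2$. Its twist by $\prod_{p\ne3}\iota_p$ is $L(s,(\frac\cdot3))$ times such a series. So the number of definite genera with this $G_3$, with $3\nmid\mu^*$ and with $D\le X$ is asymptotic to $cX/D(G_3)$, where $c>0$ does not depend on $G_3$. The density is therefore
\[\frac{1+2/27}{1+2/3+2/9+4/27}=\frac{29}{55}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{sec6}

By Theorem \ref{thmA}, there are $\asymp X\log X$ definite genera with $D(G)\le X$.

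\subsection{Odd rank}

Take $\cL=\{\ell\}$ and $\gamma=0$, and let $v=v_\ell(\mu^*(G))$. It differs from $v_\ell(h_\orb(G))$ by a constant. For fixed $\beta$ near $0$, Theorem \ref{thmA} shows that the mean of $\ell^{-\beta v}$ is $O((\log X)^{2\alpha-2})$. By \eqref{alpha},
\[2\alpha-2=-\beta\lambda_\ell\log\ell+O(\beta^2).\]
For $\beta>0$, Markov's inequality shows that the proportion of genera with $v<(\lambda_\ell-\eta)\log\log X$ is
\[\ll(\log X)^{-\beta\eta\log\ell+O(\beta^2)}.\]
The exponent is negative for small $\beta$. A small negative $\beta$ treats $v>(\lambda_\ell+\eta)\log\log X$ in the same way.

\subsection{Even rank}

Write $n=2m$, with $m\ge2$. Let $d$ be squarefree with an odd prime factor, and let $\chi$ be the character of $\Q(\sqrt{(-1)^md})$. Fix a diagonal class of determinant $d$ at $2$, and vary the Hasse invariants at the odd primes dividing $d$, subject to the product formula. This gives at least $2^{\omega(d)-2}$ positive definite genera of determinant $d$.

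By Lemma \ref{local}, each of them has $\mu^*(G)$ equal to $2^{-\omega(d)}d^r$ times an element of a fixed finite set. The conductor of $\chi$ is $d$ or $4d$, and $\chi(-1)=(-1)^m$. So by the functional equation, $L(m,\chi)$ is $d^{-r}L(1-m,\chi)$ times an element of a fixed finite set. It follows from \eqref{std} that the nonzero rational number $2^{\omega(d)}h_\orb(G)/L(1-m,\chi)$ takes finitely many values. Hence
\begin{equation}\label{v3}
v_3(h_\orb(G))=v_3(L(1-m,\chi))+O(1).
\end{equation}

Let $\Delta<-4$ be a fundamental discriminant, and let $d$ be the squarefree integer in the square class of $3^{m-1}|\Delta|$. Then $\chi$ is the primitive character inducing $\chi_\Delta\chi_{-3}^{m-1}$. Call $\Delta$ \emph{good} if $3\nmid h(\Delta)$ and $\chi_\Delta(3)\ne1$. For good $\Delta$, Lemma \ref{kummer} shows that $L(1-m,\chi)$ is a $3$-adic unit.

Give $\Delta$ the weight $2^{\omega(\Delta)}$. By Lemma \ref{six}, the $3$-torsion of the class group has weighted mean size $2$. It has size at least $3$ when $3\mid h(\Delta)$, so these $\Delta$ have weighted upper density at most $1/2$.

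Next write $-\Delta=2^i3^js$, with $s$ squarefree and prime to $6$, $i\in\{0,2,3\}$ and $j\in\{0,1\}$. Being fundamental means $3^js\equiv3\pmod4$ if $i=0$ and $3^js\equiv1\pmod4$ if $i=2$, and it is automatic if $i=3$. By Proposition \ref{mean}, the sum of $2^{\omega(s)}$ over $s\le Y$ in a reduced class modulo $12$ is asymptotic to $cY\log Y$, with $c>0$ independent of the class. So the cases $j=0$ and $j=1$ have weights in the ratio $1:\frac23$, and $\chi_\Delta(3)=1$ for half of the weight with $j=0$. Thus the $\Delta$ with $\chi_\Delta(3)=1$ have weighted density $3/10$.

The good $\Delta$ therefore have weighted lower density at least $1/5$, and those with $|\Delta|\le X/3$ have total weight $\gg X\log X$. The map $\Delta\mapsto d$ is injective, with $d\le3|\Delta|$ and $\omega(d)\ge\omega(\Delta)-2$. By \eqref{v3}, we obtain $\gg X\log X$ definite genera with $D(G)\le X$ on which $v_3(h_\orb(G))$ is bounded. \qed

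\appendix
\section{Background results}

\begin{lemma}[{\cite[Theorem 2.1(i)]{BEG}}]\label{roth}
Let $Q\in\Z[x]$ have degree $m\ge2$ and no multiple root, let $\cL$ be a finite set of primes, and let $\eta>0$. For integers $x$ with $Q(x)\ne0$, the $\cL$-part of $Q(x)$ is $O(|Q(x)|^{1/m+\eta})$.
\end{lemma}

\begin{lemma}\label{ap}
Let $\pi(y;q,a)$ count the primes $p\le y$ with $p\equiv a\pmod q$, where $(a,q)=1$.
\begin{enumerate}[label=\upshape\arabic*.]
\item \textup{(Siegel--Walfisz)} For every $K>0$, uniformly in $q$ and $a$, the sum of $\log p$ over these primes is $y/\varphi(q)+O_K(y(\log y)^{-K})$.
\item \textup{(Brun--Titchmarsh)} For $y\ge q$, we have $\pi(y;q,a)\ll y/(\varphi(q)\log(2y/q))$.
\item \textup{(Linnik, Gallagher)} Fix a prime $\ell$. There is $L_0$ such that $\pi(y;q,a)\gg y/(q\log y)$ whenever $q$ is a sufficiently large power of $\ell$ and $y\ge q^{L_0}$.
\end{enumerate}
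\end{lemma}

For parts 1 and 2 see \cite{Ten}. Part 3 is the quantitative form of Linnik's theorem for a modulus without an exceptional zero \cite{Gal}. A large power of $\ell$ is such a modulus, because its real characters have conductor dividing $8\ell$.

\begin{lemma}[{Karamata; see \cite[Ch.~II.7]{Ten}}]\label{karamata}
Let $a_j\ge0$, $\nu_j\ge1$ and $\kappa,E>0$. If $\sum_ja_j\nu_j^{-\sigma}$ converges for $\sigma>0$ and is asymptotic to $E\sigma^{-\kappa}$ as $\sigma\to0$, then $\sum_{\nu_j\le X}a_j\sim E(\log X)^\kappa/\Gamma(\kappa+1)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 5.11, Corollary 5.13]{Was}}]\label{kummer}
Let $\Delta<-4$ be a fundamental discriminant, let $m\ge2$, and let $\chi$ be the primitive character inducing $\chi_\Delta\chi_{-3}^{m-1}$. Then
\[(1-\chi(3)3^{m-1})L(1-m,\chi)\equiv(1-\chi_\Delta(3))\,h(\Delta)\pmod{3\Z_3}.\]
\end{lemma}

The two sides are the values at $1-m$ and at $0$ of the $3$-adic $L$-function of $\chi_\Delta\chi_{-3}$. This is a nontrivial even character whose conductor is not divisible by $9$.

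\begin{lemma}[{\cite[Theorem 1.1, Corollary 1.2]{KLST}}]\label{six}
Let $h_3(\Delta)$ be the size of the $3$-torsion of the class group of $\Q(\sqrt\Delta)$. With sums over the fundamental discriminants $-X<\Delta<0$,
\[\sum2^{\omega(\Delta)}h_3(\Delta)\sim2\sum2^{\omega(\Delta)}.\]
\end{lemma}

\end{document}
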